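\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gbar}{\overline{\mathfrak{g}}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\too}{\longrightarrow}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DCH}{DCH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
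\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Frobenius structures on hyper-K\"ahler motives]{Frobenius structures on the motives of derived equivalent hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Vial conjectured that derived equivalent hyper-K\"ahler varieties have isomorphic rational Chow motives as Frobenius algebra objects, as is the case for K3 surfaces. We disprove this conjecture in every even dimension at least four. More precisely: (i) for two abelian surfaces of Picard number one related by an isogeny of square degree, we show that the motives of their generalized Kummer varieties are isomorphic as Frobenius algebra objects if and only if an explicit norm equation is solvable; (ii) for every number field of coefficients, we construct arbitrarily many derived equivalent generalized Kummer varieties whose motives are pairwise non-isomorphic as Frobenius algebra objects. The obstruction is a spinor norm, detected by the third cohomology group.
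\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Frobenius algebra objects}
Orlov \cite{OrlovMotives} conjectured that derived equivalent smooth projective varieties have isomorphic rational Chow motives. The motive $\fh(X)$ of a variety of dimension $d$ carries two further structures: the multiplication, given by the small diagonal $\delta_X$, and Poincar\'e duality. Together they make $\fh(X)$ into a {\em Frobenius algebra object} in the sense of Fu--Vial \cite{FV}. An isomorphism of algebra objects $\fh(X)\simeq\fh(Y)$ is an invertible correspondence $Z\in\CH^d(X\times Y)_\bbQ$ which satisfies the first of the two equations
\begin{equation}\label{eq:Frob}
Z\circ\delta_X=\delta_Y\circ(Z\otimes Z),\qquad Z^{-1}={}^tZ.
\end{equation}
It is an isomorphism of Frobenius algebra objects if it satisfies both.

For K3 surfaces the finer notion is the one which reflects the geometry. Fu and Vial proved that derived equivalent K3 surfaces have isomorphic motives as Frobenius algebra objects. They also proved a motivic Torelli theorem: two complex projective K3 surfaces have isomorphic motives as Frobenius algebra objects if and only if their second rational cohomology groups are Hodge isometric. This fails if one keeps only the algebra structure; see \cite[Thm.~1, Cor.~2 and the appendix]{FV}.

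\subsection*{Motivating question}
The Frobenius structure is not a derived invariant of abelian varieties or of Calabi--Yau threefolds \cite[\S4]{FV}. For the higher dimensional analogues of K3 surfaces, Fu and Vial raised the following problem, for twisted as well as untwisted equivalences; see \cite[Question~1 and Conj.~4.7]{FV}.

\medskip

{\it Question: Do derived equivalent projective hyper-K\"ahler varieties have isomorphic Chow motives as Frobenius algebra objects?}

\medskip

Several weaker statements are known to be true. Taelman \cite{Taelman} proved that the rational Hodge structures are isomorphic. Maulik--Shen--Yin \cite{MSY} proved, for varieties of $K3^{[n]}$-type, that the homological motives are isomorphic as algebra objects. Recently, Abuaf \cite[Thm.~2]{Abuaf} extended the latter result to a class which includes all hyper-K\"ahler varieties. His theorem does not assert compatibility with Poincar\'e duality. We show that this compatibility cannot be achieved in general.

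\subsection*{Statement of results}
We work over $\bbC$. Given an abelian surface $A$, let $K_n(A)$ be its generalized Kummer variety of dimension $2n$. Given a field $F$ of characteristic zero, we write $\fh(X)_F$ for the Chow motive with coefficients in $F$. The cohomological counterpart of \eqref{eq:Frob} is a {\em Hodge Frobenius isomorphism}: an isomorphism of graded algebras $H^*(X,F)\simeq H^*(Y,F)$ which respects the Hodge structures and the class of a point; see \S\ref{sub:Frob}. We begin with an exact criterion.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $A$ be an abelian surface of Picard number one with an ample divisor of self-intersection $2e$, and let $\varphi\colon A\to B$ be an isogeny of degree $r^2$, where $r$ is a positive integer.
\begin{itemize}
\item[(i)] The motives $\fh(K_n(A))$ and $\fh(K_n(B))$ are isomorphic as algebra objects.
\item[(ii)] For every field $F$ of characteristic zero, the following are equivalent:
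\begin{itemize}
\item[(a)] $\fh(K_n(A))_F$ and $\fh(K_n(B))_F$ are isomorphic as Frobenius algebra objects;
\item[(b)] there is a Hodge Frobenius isomorphism between $H^*(K_n(A),F)$ and $H^*(K_n(B),F)$;
\item[(c)] there are $x,y,\zeta\in F$ such that
\begin{equation}\label{eq:norm}
x^2-(n+1)e\,y^2=\zeta r,\qquad \zeta^{2n}=1.
\end{equation}
\end{itemize}
\end{itemize}
\end{theorem}

For $F=\bbQ$ the equation reads $x^2-(n+1)ey^2=\pm r$. By combining this with Magni's derived equivalences \cite{Magni} between the generalized Kummer varieties of $A$ and of its dual $\widehat A$, we obtain explicit counterexamples.

\begin{corollary}\label{cor:main}
Let $n\geq2$ be even, and let $e\equiv1\pmod4$ be a prime modulo which $n+1$ is a quadratic non-residue. Let $A$ be an abelian surface of Picard number one with a polarization of type $(1,e)$. Then $K_n(A)$ and $K_n(\widehat A)$ are derived equivalent, but their rational Chow motives are not isomorphic as Frobenius algebra objects.
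\end{corollary}

The first case is that of the fourfolds $K_2(A)$ and $K_2(\widehat A)$, with $A$ a very general $(1,5)$-polarized abelian surface. The next theorem shows that the failure occurs for all $n\geq2$, and that no fixed number field of coefficients repairs it.

\begin{theorem}\label{thm:main2}
Let $n\geq2$ and $N\geq2$ be integers and let $F$ be a number field. There exist abelian surfaces $A_1,\ldots,A_N$ such that:
\begin{itemize}
\item[(i)] the varieties $K_n(A_1),\ldots,K_n(A_N)$ are derived equivalent to one another, and their rational Chow motives are isomorphic as algebra objects;
\item[(ii)] for $i\neq j$ there is no Hodge Frobenius isomorphism between $H^*(K_n(A_i),F)$ and $H^*(K_n(A_j),F)$. In particular, their Chow motives, and likewise their homological motives, with coefficients in $F$ are pairwise non-isomorphic as Frobenius algebra objects.
\end{itemize}
\end{theorem}

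Hence the answer to the above question is negative in every dimension $2n\geq4$, already for untwisted equivalences. All the varieties in Theorem~\ref{thm:main2} have Hodge isometric second rational cohomology groups (Lemma~\ref{lem:isogeny}), so the motivic Torelli theorem does not extend to hyper-K\"ahler varieties either.

The reason is as follows. On a variety of Kummer type, the orthogonal Lie algebra of $H^2$ acts on $H^3$ by the spin representation. Because of this, a rational rotation of $H^2$ extends to the cohomology ring only after it has been multiplied by a representative $t$ of its spinor norm. The extension then multiplies the class of a point by $t^{2n}$. Theorem~\ref{thm:key} turns this into a necessary and sufficient criterion for all varieties of Kummer type. It shows in particular that the Picard number of our examples, which is two, is the largest for which a cohomological counterexample of Kummer type can exist (Corollary~\ref{cor:sharp}).

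Fu and Vial also ask two weaker questions: whether the Chow motives are isomorphic as algebra objects, and whether the cohomology rings are isomorphic as Frobenius algebras when the Hodge structures are forgotten. Both have a positive answer for our examples, the second because the examples are deformation equivalent. We do not settle either of them in general.

\section{Preliminaries}
Throughout, $n\geq2$ and $m:=n+1$. Varieties are complex, smooth, projective and connected. The letter $F$ denotes a field of characteristic zero, $\overline F$ an algebraic closure, and $\mu_{2n}(F)$ the group of $2n$-th roots of unity in $F$.

\subsection{Frobenius isomorphisms}\label{sub:Frob}
Let $X$ and $Y$ be varieties of the same dimension. An $F$-linear map $H^k(X,F)\to H^k(Y,F)$ is called {\em Hodge} if it belongs to
$$\Hom_{\mathrm{HS}}(H^k(X,\bbQ),H^k(Y,\bbQ))\otimes_\bbQ F,$$
and a graded map is called Hodge if it is so in every degree. A {\em Frobenius isomorphism} is an isomorphism of graded $F$-algebras $f\colon H^*(X,F)\to H^*(Y,F)$ such that $\int_Yf(a)=\int_Xa$ for all $a$.

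An isomorphism of graded algebras is Frobenius if and only if it preserves the Poincar\'e pairing, that is, if and only if its transpose is its inverse. Hence the Betti realization of an isomorphism of Frobenius algebra objects, between Chow motives or homological motives, is a Hodge Frobenius isomorphism.

\subsection{Spinor norms}\label{sub:spinor}
Let $(H,q)$ be a non-degenerate quadratic space over $F$. For $q(v)\neq0$, let $s_v$ be the reflection in $v^\perp$. These reflections generate $\Or(H)$, and the {\em spinor norm} is the homomorphism $\sn\colon\Or(H)\to F^\times/F^{\times2}$ with $\sn(s_v)=q(v)$; see \cite[\S55]{OMeara}.

If $u=s_{v_1}\cdots s_{v_{2k}}$ and $a=\prod_iq(v_i)$, then the two lifts of $u$ to $\Spin(H)(\overline F)$ are the elements $\widetilde u=\pm v_1\cdots v_{2k}/\sqrt a$ of the Clifford algebra. Writing $\chi_a(\sigma):=\sigma(\sqrt a)/\sqrt a$, we therefore have
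\begin{equation}\label{eq:Galois}
\sigma(\widetilde u)=\chi_{\sn(u)}(\sigma)\,\widetilde u\qquad\text{for all }\sigma\in\mathrm{Gal}(\overline F/F).
\end{equation}
If $v,w$ are isotropic vectors spanning a hyperbolic plane and $r\in F^\times$, then the isometry which sends $v\mapsto rv$ and $w\mapsto r^{-1}w$, and fixes $\langle v,w\rangle^\perp$, equals $s_{rv+w}s_{v+w}$. Its spinor norm is
\begin{equation}\label{eq:hyperbolic}
\sn(s_{rv+w}s_{v+w})=r.
\end{equation}

\subsection{Varieties of Kummer type}\label{sub:Kummer}
For a two-dimensional complex torus $A$, the manifold $K_n(A)$ is the fibre over $0$ of the summation map $A^{[m]}\to A$. A variety is of {\em Kummer type} if it is a hyper-K\"ahler deformation of some $K_n(A)$. We use three standard facts about such a variety $X$ of dimension $2n$.

\begin{itemize}
\item[(K1)] The Beauville--Bogomolov form $q$ on $H^2(X,\bbQ)$ is non-degenerate and deformation invariant, and $\int_X\alpha^{2n}=c\,q(\alpha)^n$ for a constant $c>0$. There is an orthogonal decomposition of Hodge structures
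$$H^2(K_n(A),\bbQ)=H^2(A,\bbQ)\oplus\bbQ\delta,\qquad q(\delta)=-2m,$$
compatible with deformations of $A$, in which $H^2(A,\bbQ)$ carries the intersection form; see \cite{Beauville,Yoshioka}. In particular, $b_2(X)=7$.

\item[(K2)] We have $b_3(X)=8$; see \cite{Gottsche,OGrady}.

\item[(K3)] Let $\fg(X)\subset\End H^*(X,\bbQ)$ be the Lie algebra generated by the $\mathfrak{sl}_2$-triples of all the classes in $H^2(X,\bbQ)$ with the hard Lefschetz property. Let $\gbar(X)$ be the semisimple part of its degree zero subalgebra. Then $\gbar(X)$ acts by derivations, and restriction to $H^2$ is an isomorphism $\gbar(X)\simeq\mathfrak{so}(H^2(X,\bbQ),q)$. The operator $W_X$ which acts by $\sqrt{-1}\,(i-j)$ on $H^{i,j}(X)$ belongs to $\gbar(X)_\bbR$. These results are due to Looijenga--Lunts \cite{LL} and Verbitsky \cite{Verbitsky}; see also \cite[\S2]{GKLR}.
\end{itemize}

Since the spin group is simply connected, (K3) gives a representation $\rho$ of the algebraic group $\Spin(H^2(X,\bbQ))$ on $H^*(X,\bbQ)$ by graded algebra automorphisms. It is defined over $\bbQ$.

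If $X$ and $Y$ are of Kummer type and have the same dimension, then a chain of families joining them gives a {\em parallel transport} $p\colon H^*(X,\bbQ)\to H^*(Y,\bbQ)$. This is a Frobenius isomorphism and an isometry on $H^2$, and it conjugates $\gbar(X)$ onto $\gbar(Y)$. In general it is not Hodge.

\subsection{Cycles on generalized Kummer varieties}\label{sub:cycles}
Let $P$ run through the finite products of generalized Kummer varieties of abelian surfaces. The following two results are used only to lift isomorphisms from cohomology to Chow motives. The non-existence statements do not depend on them.

\begin{itemize}
\item[(C1)] The Hodge conjecture holds for every $P$ (Xu \cite{Xu}).
\item[(C2)] There are graded subalgebras $\DCH^*(P)\subset\CH^*(P)_\bbQ$ of {\em distinguished cycles} which map isomorphically onto the algebras of cycles modulo numerical equivalence. They contain the diagonals, and they are stable under pull-back and push-forward along projections (Fu--Vial \cite[\S\S3--5]{FVdist}, based on O'Sullivan \cite{OSullivan}).
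\end{itemize}

\section{A key invariant}\label{sec:key}
In this section we determine which automorphisms of $H^2$ extend to the cohomology ring of a variety of Kummer type, and deduce a criterion for the existence of a Hodge Frobenius isomorphism. The use of $\rho$ to extend isometries of $H^2$ is known from the work of Soldatenkov \cite{Soldatenkov} and Floccari \cite{Floccari}. The spin representation on $H^3$ was studied by O'Grady \cite{OGrady} and Markman \cite{Markman}. What we need in addition is a constraint on {\em all} ring automorphisms.

For $\tau\in\overline F^\times$, let $\gamma_\tau$ be the algebra automorphism of $H^*(X,\overline F)$ which acts by $\tau^k$ on $H^k$.

\begin{lemma}\label{lem:spin}
Let $X$ be of Kummer type. Then $\rho(-1)=\gamma_{-1}$, and the representation $\rho$ on $H^3(X,\bbQ)$ is absolutely irreducible.
\end{lemma}
\begin{proof}
We have $\exp(\pi W_X)=\gamma_{-1}$. By (K3), this operator is the image under $\rho$ of an element of the real spin group. That element acts trivially on $H^2$ and non-trivially on $H^3$, so it is the central element $-1$.

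Consequently, in the usual coordinates for $\Spin_7$, every weight of $H^3$ has three coordinates in $\frac12+\bbZ$. The Weyl group contains all the sign changes, so every non-zero subrepresentation has at least eight weights. Irreducibility follows from (K2).
\end{proof}

\begin{proposition}\label{prop:aut}
Let $X$ be of Kummer type and of dimension $2n$. An element $u\in\GL(H^2(X,F))$ extends to an automorphism of the graded $F$-algebra $H^*(X,F)$ if and only if
\begin{equation}\label{eq:condition}
u=t\,u_0\qquad\text{with}\quad t\in F^\times,\quad u_0\in\SO(H^2(X,F)),\quad \sn(u_0)=t \bmod F^{\times2}.
\end{equation}
In this case every extension acts on $H^{4n}(X,F)$ by $t^{2n}$, and some extension normalizes $\gbar(X)_F$.
\end{proposition}
\begin{proof}
We start with an arbitrary $u=tu_0$, where $t\in F^\times$ and $u_0\in\SO(H^2(X,F))$. Choose $\tau\in\overline F$ with $\tau^2=t$ and a lift $\widetilde u_0$ of $u_0$ to the spin group over $\overline F$. Then
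$$g:=\gamma_\tau\circ\rho(\widetilde u_0)$$
is a graded algebra automorphism of $H^*(X,\overline F)$ which extends $u$ and normalizes $\gbar(X)_{\overline F}$. By \eqref{eq:Galois} and Lemma~\ref{lem:spin},
\begin{equation}\label{eq:descent}
\sigma(g)=\gamma_{\epsilon(\sigma)}\circ g\quad\text{for all }\sigma\in\mathrm{Gal}(\overline F/F),\qquad\text{where }\epsilon:=\chi_{t\cdot\sn(u_0)}.
\end{equation}
If \eqref{eq:condition} holds, then $\epsilon=1$, so $g$ is defined over $F$ and is the required extension.

Conversely, let $f$ be a graded algebra automorphism of $H^*(X,F)$ which extends $u$. It acts on $H^{4n}$ by a scalar $\kappa$, and (K1) gives the polynomial identity $(q\circ u)^n=\kappa q^n$. By unique factorization, $q\circ u=\lambda q$ for some $\lambda\in F^\times$ with $\lambda^n=\kappa$. Taking determinants, we get $\det(u)^2=\lambda^7$. Put $t:=\det(u)/\lambda^3$. Then $t^2=\lambda$, the map $u_0:=t^{-1}u$ belongs to $\SO(H^2(X,F))$, and $\kappa=t^{2n}$.

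It remains to compute $\sn(u_0)$. Let $g$ be as above. The graded algebra automorphism $f^{-1}g$ of $H^*(X,\overline F)$ is the identity on $H^2$. It therefore commutes with the Lefschetz operators and with the grading operator. Since these determine the third member of each $\mathfrak{sl}_2$-triple, it commutes with $\fg(X)$. By Lemma~\ref{lem:spin} and Schur's lemma, $f^{-1}g$ acts on $H^3$ by a scalar $z\in\overline F^\times$.

Let $\omega$ be an ample class. By hard Lefschetz and Poincar\'e duality, there are $a,b\in H^3(X,\bbQ)$ such that $a\,b\,\omega^{2n-3}=\omega^{2n}$. Applying $f^{-1}g$ to this equality gives $z^2=1$. Thus $g|_{H^3}=\pm f|_{H^3}$ is defined over $F$. The restriction of \eqref{eq:descent} to $H^3$ now shows that $\epsilon=1$, which means that $t\cdot\sn(u_0)$ is a square in $F$.
\end{proof}

Put
$$S_F:=F^\times/\big(F^{\times2}\cdot\mu_{2n}(F)\big).$$
Note that $-1$ is trivial in $S_F$. Since $b_2(X)$ is odd, $v\mapsto\det(v)v$ is a homomorphism from the orthogonal group to the special orthogonal group. We obtain a homomorphism
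$$\theta\colon\Or(H^2(X,F))\too S_F,\qquad v\longmapsto\sn(\det(v)v),$$
with $\theta(-\id)=1$. Let $Y$ be a second variety of Kummer type and of dimension $2n$. For an isometry $u\colon H^2(X,F)\to H^2(Y,F)$ we set
$$\theta(u):=\theta(p^{-1}u),$$
where $p$ is a parallel transport from $X$ to $Y$. This does not depend on $p$. Indeed, two choices differ by an algebra automorphism which is an isometry on $H^2$, and Proposition~\ref{prop:aut} applies to it with $t=\pm1$. It follows that $\theta$ is multiplicative under composition of isometries.

\begin{theorem}\label{thm:key}
Let $X$ and $Y$ be of Kummer type and of dimension $2n$.
\begin{itemize}
\item[(i)] There is a Hodge isomorphism of graded algebras $H^*(X,F)\simeq H^*(Y,F)$ if and only if there is a Hodge isometry $u\colon H^2(X,F)\to H^2(Y,F)$.
\item[(ii)] There is a Hodge Frobenius isomorphism $H^*(X,F)\simeq H^*(Y,F)$ if and only if there is such an isometry with $\theta(u)=1$.
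\end{itemize}
\end{theorem}
\begin{proof}
Fix a parallel transport $p$. Let $f$ be a Hodge isomorphism of graded algebras. By Proposition~\ref{prop:aut}, the restriction of $p^{-1}f$ to $H^2$ has the form $tu_0$ of \eqref{eq:condition}. Then $u:=t^{-1}f|_{H^2}=pu_0$ is a Hodge isometry, and $\theta(u)$ is the class of $t$. If $f$ is Frobenius, then $t^{2n}=1$ and so $\theta(u)=1$.

Conversely, let $u$ be a Hodge isometry. After replacing $u$ by $-u$ if necessary, $u_0:=p^{-1}u$ has determinant one. Choose a representative $t\in F^\times$ of $\sn(u_0)$. If $\theta(u)=1$, choose it in $\mu_{2n}(F)$. By Proposition~\ref{prop:aut}, $tu_0$ extends to a graded algebra automorphism $g$ which normalizes $\gbar(X)_F$. The isomorphism $f:=pg$ satisfies
\begin{equation}\label{eq:f}
f|_{H^2}=tu,\qquad \int_Yf(a)=t^{2n}\int_Xa,\qquad f\,\gbar(X)_F\,f^{-1}=\gbar(Y)_F.
\end{equation}
In particular, it is Frobenius when $\theta(u)=1$.

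It remains to see that $f$ is Hodge. Let $\fm\subset\gbar(X)\oplus\gbar(Y)$ be the smallest $\bbQ$-subspace whose real span contains $(W_X,W_Y)$. A $\bbQ$-linear map $h\colon H^k(X,\bbQ)\to H^k(Y,\bbQ)$ is a morphism of Hodge structures if and only if $hW_X=W_Yh$. By the minimality of $\fm$, this is equivalent to
\begin{equation}\label{eq:m}
h\xi=\eta h\qquad\text{for all }(\xi,\eta)\in\fm.
\end{equation}
These are linear equations with rational coefficients, so they also characterize the Hodge maps over $F$. Now let $(\xi,\eta)\in\fm$. Since $tu$ is Hodge, the two elements $f\xi f^{-1}$ and $\eta$ of $\gbar(Y)_F$ agree on $H^2$. By (K3) they are equal. Hence $f$ satisfies \eqref{eq:m} in every degree.
\end{proof}

\begin{remark}
Whatever the value of $\theta(u)$, the maps $t^{-k}f|_{H^{2k}}$, with $f$ as in \eqref{eq:f}, form a Hodge isomorphism between the even cohomology algebras which preserves the class of a point. The obstruction is therefore invisible in even cohomology.
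\end{remark}

\begin{corollary}\label{cor:sharp}
Let $X$ and $Y$ be derived equivalent varieties of Kummer type. Assume that $X$ has Picard number at least three, or that $\NS(X)$ contains a non-zero isotropic class. Then there is a Hodge Frobenius isomorphism $H^*(X,\bbQ)\simeq H^*(Y,\bbQ)$.
\end{corollary}
\begin{proof}
By \cite[Thm.~2]{Abuaf} there is a Hodge isomorphism of graded $\bbQ$-algebras, and hence a Hodge isometry $u$ by Theorem~\ref{thm:key}(i). (The existence of $u$ also follows from \cite{Taelman}.) The spinor norm $\SO(\NS(X)_\bbQ)\to\bbQ^\times/\bbQ^{\times2}$ is surjective. In the isotropic case this follows from \eqref{eq:hyperbolic}. If the rank is at least three, it follows from \cite[101:8]{OMeara}, because $\NS(X)$ is indefinite. Every element of $\SO(\NS(X)_\bbQ)$ extends, by the identity on the orthogonal complement, to a Hodge isometry of $H^2(X,\bbQ)$ with the same spinor norm. By composing $u$ with a suitable one we achieve $\theta(u)=1$, and Theorem~\ref{thm:key}(ii) applies.
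\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Put $X:=K_n(A)$ and $Y:=K_n(B)$. We compute $\theta$ first on one Hodge isometry between their second cohomology groups, and then on all the Hodge self-isometries for $X$.

\begin{lemma}\label{lem:isogeny}
The map $j:=r^{-1}\varphi^*\oplus\id_{\bbQ\delta}\colon H^2(Y,\bbQ)\to H^2(X,\bbQ)$ is a Hodge isometry, and $\theta(j)$ is the class of $r$.
\end{lemma}
\begin{proof}
The first claim follows from (K1), since $\varphi^*$ multiplies the intersection form by $\deg\varphi=r^2$.

Choose an isomorphism $\psi\colon H^1(B,\bbZ)\to H^1(A,\bbZ)$ compatible with the orientations. It identifies $A$ and $B$ as oriented real tori. The linear complex structures on this real torus which induce the given orientation form the connected manifold $\GL_4^+(\bbR)/\GL_2(\bbC)$. This manifold carries a family of complex tori, and hence a family of generalized Kummer manifolds. By (K1), the resulting parallel transport $p$ from $Y$ to $X$ acts on $H^2$ by $\wedge^2\psi\oplus\id$. Therefore
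$$jp^{-1}=(r^{-1}\wedge^2M)\oplus\id,\qquad M:=\varphi^*\psi^{-1}\in\GL(H^1(A,\bbQ)),\qquad\det M=r^2.$$

Choose a basis $x_1,\ldots,x_4$ of $H^1(A,\bbQ)$ and write $M=DM_0$, with $D=\mathrm{diag}(r,r,1,1)$ and $M_0\in\SL_4(\bbQ)$. The group $\SL_4(\bbQ)$ is perfect, so the isometry $\wedge^2M_0$ has determinant one and trivial spinor norm. The isometry $r^{-1}\wedge^2D$ multiplies $x_1\wedge x_2$ by $r$, multiplies $x_3\wedge x_4$ by $r^{-1}$, and fixes the other four basis vectors. It has determinant one, and its spinor norm is $r$ by \eqref{eq:hyperbolic}.
\end{proof}

Let $\mathcal N_F\subset F^\times$ be the set of non-zero values of $x^2-me\,y^2$, with $x,y\in F$. This is the group of norms of units of $F[T]/(T^2-me)$, and it contains $F^{\times2}$.

\begin{lemma}\label{lem:self}
The image under $\theta$ of the group of Hodge isometries of $H^2(X,F)$ equals the image of $\mathcal N_F$ in $S_F$.
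\end{lemma}
\begin{proof}
Let $h\in H^2(A,\bbQ)$ be the given ample class, so that $q(h)=2e$. We have an orthogonal decomposition
$$H^2(X,\bbQ)=T_A\oplus U,\qquad U:=\bbQ h\oplus\bbQ\delta,$$
where $T_A$ is the transcendental part of $H^2(A,\bbQ)$. It is an irreducible Hodge structure of dimension five with $h^{2,0}=1$.

We recall why $K:=\End_{\mathrm{HS}}(T_A)$ equals $\bbQ$. The action on $T_A^{2,0}$ is an embedding $\iota\colon K\to\bbC$, so $K$ is a number field of degree $1$ or $5$. Taking adjoints with respect to $q$ is an automorphism of $K$ of order at most two, which $\iota$ carries to complex conjugation. Since the degree is odd, this automorphism is trivial, and so $\iota$ is real. Both $T_A^{2,0}$ and $T_A^{0,2}$ then lie in the $\iota$-eigenspace of $T_A\otimes\bbC$, which has dimension $5/[K:\bbQ]$. Hence $K=\bbQ$.

It follows that the Hodge endomorphisms of $H^2(X,F)$ form the algebra $F\times\End(U_F)$. The group of Hodge isometries is thus generated by $-\id$ and by the reflections $s_v$ with $v=ah+b\delta\in U_F$ and $q(v)\neq0$.

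The isometry $\det(s_v)s_v=-s_v$ is the product of the reflections attached to an orthogonal basis of $v^\perp$. Its spinor norm is therefore the determinant of the quadratic space $v^\perp$. The space $H^2(A,\bbQ)$ is a sum of three hyperbolic planes, so $H^2(X,\bbQ)$ has determinant $(-1)^3(-2m)=2m$. Modulo squares we obtain
$$\sn(-s_v)=2m\cdot q(v)=4m(ea^2-mb^2)\equiv-\big((mb)^2-me\,a^2\big).$$
Since $-1$ is trivial in $S_F$ and $a,b$ are arbitrary, the lemma follows.
\end{proof}

{\bf Item (i)} By Lemma~\ref{lem:isogeny} and Theorem~\ref{thm:key}(i), there is a Hodge isomorphism of graded algebras $f\colon H^*(X,\bbQ)\to H^*(Y,\bbQ)$. By (C1), both $f$ and $f^{-1}$ are induced by algebraic cycles. Let $Z\in\DCH^{2n}(X\times Y)$ and $Z'\in\DCH^{2n}(Y\times X)$ be the distinguished cycles numerically equivalent to these. The equations
\begin{equation}\label{eq:lift}
Z'\circ Z=\Delta_X,\qquad Z\circ Z'=\Delta_Y,\qquad Z\circ\delta_X=\delta_Y\circ(Z\otimes Z)
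\end{equation}
hold modulo numerical equivalence. A small diagonal is a product of two pulled back diagonals, so by (C2) both sides of each equation are distinguished. Hence the equations hold modulo rational equivalence.

\medskip

{\bf Item (ii)} The implication (a)$\Rightarrow$(b) was explained in \S\ref{sub:Frob}. For (b)$\Rightarrow$(a), we repeat the argument of item (i) with (C1) and (C2) tensored with $F$. Since now $f^{-1}$ is the transpose of $f$, we may take $Z'={}^tZ$ in \eqref{eq:lift}, which gives \eqref{eq:Frob}.

The Hodge isometries $H^2(Y,F)\to H^2(X,F)$ are exactly the compositions of $j$ with the Hodge isometries of $H^2(X,F)$. By Lemmas~\ref{lem:isogeny} and \ref{lem:self}, the values of $\theta$ on them form the image of the coset $r\,\mathcal N_F$ in $S_F$. By Theorem~\ref{thm:key}(ii), condition (b) holds if and only if this image contains $1$. This happens if and only if $r\in\mu_{2n}(F)\cdot\mathcal N_F$, which is condition (c). This proves Theorem~\ref{thm:main}.

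\subsection*{Proof of Corollary~\ref{cor:main}}
Magni \cite[Thm.~1]{Magni} proved that $\Db(K_n(A))\simeq\Db(K_n(\widehat A))$ whenever $n$ is even and $A$ has a polarization whose exponent is prime to $n+1$. This applies here, since the exponent is $e$.

The polarization has self-intersection $2e$ and defines an isogeny $A\to\widehat A$ of degree $e^2$. By Theorem~\ref{thm:main}, it suffices to show that $x^2-me\,y^2=\pm e$ has no rational solution. Substituting $x=ex'$ gives $e\,x'^2-m\,y^2=\pm1$. The first term, if non-zero, has odd $e$-adic valuation, and the second has even valuation. Hence $y$ is an $e$-adic unit and $-m\,y^2\equiv\pm1\pmod e$. Since $-1$ is a square modulo $e$, so is $m$. This contradicts the hypothesis. \qed

\section{Equivariant equivalences}\label{sec:equivariant}
In this section we construct the derived equivalences needed for Theorem~\ref{thm:main2}. We follow the method of Ploog \cite{Ploog} and Magni \cite{Magni}; see also Yang \cite{Yang} for lifts of equivalences to generalized Kummer varieties. The method meets two obstructions in group cohomology. We do not compute them, since it is enough to know that they lie in finite groups which depend only on $n$.

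Let $G$ be the symmetric group on $m$ letters and let $\Gamma\subset\bbZ^m$ be the $G$-lattice of vectors with sum zero. Write $\beta$ for the standard inner product on $\Gamma_\bbQ$ and $\Gamma^\vee$ for the dual lattice, so that $\Gamma\subset\Gamma^\vee\subset m^{-1}\Gamma$. We use the following results.

\begin{itemize}
\item[(E1)] For every abelian surface $B$ there is an equivalence $\Db(K_n(B))\simeq\Db_G(B\otimes\Gamma)$. This follows from \cite{BKR,Haiman}; see the introduction of \cite{Magni}.

\item[(E2)] For an abelian variety $P$, the group $P\times\widehat P$ embeds in the group of isomorphism classes of autoequivalences of $\Db(P)$, by translations and tensor products. We write $z\mapsto T_z$ for this embedding. An equivalence $\Phi\colon\Db(P)\to\Db(P')$ determines an isomorphism $g_\Phi\colon P\times\widehat P\to P'\times\widehat{P'}$ by the rule $\Phi T_z\Phi^{-1}\simeq T_{g_\Phi(z)}$. Every isomorphism which preserves the canonical hyperbolic forms on $H_1(-,\bbZ)$ arises in this way. An autoequivalence satisfies $g_\Phi=\id$ if and only if $\Phi\simeq T_z[k]$ for some $z$ and some $k\in\bbZ$. The kernel of every equivalence is a shifted sheaf. These results are due to Orlov \cite{OrlovAV} and Polishchuk; see \cite[Ch.~9]{Huybrechts}.

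\item[(E3)] Let $G$ act on $P$ and $P'$, and let $\mathcal E$ be the kernel of an equivalence such that $(\sigma\times\sigma)^*\mathcal E\simeq\mathcal E$ for all $\sigma\in G$. Since $\End(\mathcal E)=\bbC$, a choice of such isomorphisms defines a class $o(\mathcal E)\in H^2(G,\bbC^\times)$, which is additive under convolution of kernels. If $o(\mathcal E)=0$, then $\mathcal E$ can be linearized, and it induces an equivalence $\Db_G(P)\simeq\Db_G(P')$; see \cite{Ploog}.
\end{itemize}

Let $A=V/\Lambda_1$ be an abelian surface with a polarization $E$ of type $(1,e)$. Choose a basis $x_1,y_1,x_2,y_2$ of $\Lambda_1$ such that $E(x_1,y_1)=1$, $E(x_2,y_2)=e$, and the planes $\langle x_1,y_1\rangle$ and $\langle x_2,y_2\rangle$ are orthogonal. For every positive divisor $r$ of $e$ put
\begin{equation}\label{eq:Br}
\Lambda_r:=\bbZ x_1\oplus\bbZ y_1\oplus\bbZ\frac{x_2}{r}\oplus\bbZ\frac{y_2}{r},\qquad B_r:=V/\Lambda_r,\qquad P_r:=B_r\otimes\Gamma.
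\end{equation}
The lattice dual to $\Lambda_r$ with respect to $E$ is $\Lambda_{e/r}$. We call $r$ {\em admissible} if it is prime to $me/r$. An element $\sigma\in G$ acts on $P_r\times\widehat P_r$ by $g_{\sigma_*}=\sigma\times\widehat\sigma^{-1}$.

\begin{lemma}\label{lem:symplectic}
If $r$ is admissible, then there is an equivalence $\Phi_r\colon\Db(P_1)\to\Db(P_r)$ such that $g_{\Phi_r}$ is $G$-equivariant.
\end{lemma}
\begin{proof}
Put $s:=e/r$. The $G$-invariant rational polarization $E\otimes\beta$ gives a $G$-equivariant identification
\begin{equation}\label{eq:Lr}
P_r\times\widehat P_r=(V\otimes\Gamma)^{\oplus2}/L_r,\qquad L_r:=(\Lambda_r\otimes\Gamma)\oplus(\Lambda_s\otimes\Gamma^\vee).
\end{equation}
Up to a sign independent of $r$, the canonical quadratic form on $L_r$ is $(v,w)\mapsto2(E\otimes\beta)(v,w)$. Choose integers $a,b$ with $ar-bms=1$, and consider the map
$$g(v,w):=(av+ms\,w,\ bv+rw).$$
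It is $\bbC$-linear and $G$-equivariant. It preserves the quadratic form, because $E\otimes\beta$ is alternating and $ar-bms=1$. The inclusions
$$\Lambda_1\subset\Lambda_r\cap\Lambda_s,\qquad s\Lambda_e\subset\Lambda_r,\qquad r\Lambda_e\subset\Lambda_s,\qquad m\Gamma^\vee\subset\Gamma\subset\Gamma^\vee$$
show that $g(L_1)\subset L_r$. Both lattices are unimodular, so $g(L_1)=L_r$. The lemma now follows from (E2).
\end{proof}

\begin{proposition}\label{prop:pigeonhole}
There is a constant $C_n$, depending only on $n$, with the following property. For every $e$ and every $(1,e)$-polarized abelian surface $A$, the varieties $K_n(B_r)$ with $r$ admissible fall into at most $C_n$ derived equivalence classes.
\end{proposition}
\begin{proof}
By \eqref{eq:Lr}, the $G$-module $M:=P_1\times\widehat P_1$ is isomorphic to $(\Gamma\oplus\Gamma^\vee)^{\oplus4}\otimes\bbR/\bbZ$. Hence $H^1(G,M)\simeq H^2(G,\Gamma\oplus\Gamma^\vee)^{\oplus4}$ is a finite group which depends only on $n$. Put
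$$C_n:=|H^1(G,M)|\cdot|H^2(G,\bbC^\times)|.$$

Let $r$ be admissible and let $\Phi_r$ be as in Lemma~\ref{lem:symplectic}. For $\sigma\in G$, the autoequivalence
$$c_r(\sigma):=\Phi_r^{-1}\circ\sigma_*\circ\Phi_r\circ\sigma_*^{-1}$$
of $\Db(P_1)$ induces the identity on $M$. By (E2), it belongs to $M\times\bbZ$. The map $c_r$ is a $1$-cocycle. Its component in $\bbZ$ is a homomorphism from a finite group, and so it vanishes. We obtain a class $[c_r]\in H^1(G,M)$. Replacing $\Phi_r$ by $\Phi_rT_z$ changes $c_r(\sigma)$ by the coboundary $\sigma z-z$.

Partition the admissible divisors according to the class $[c_r]$, and let $R$ be one of the parts. After adjusting the $\Phi_r$, we may assume that the cocycles $c_r$ with $r\in R$ are all equal. For $r,r'\in R$, the equivalence $\Phi_{r'}\Phi_r^{-1}$ then commutes with every $\sigma_*$ up to isomorphism. By the uniqueness of Fourier--Mukai kernels, its kernel $\mathcal E_{r,r'}$ is invariant under the diagonal action of $G$. Fix $r_0\in R$. By (E3),
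$$o(\mathcal E_{r,r'})=o(\mathcal E_{r_0,r'})-o(\mathcal E_{r_0,r}).$$
Partition $R$ further according to the value of $o(\mathcal E_{r_0,r})$. If $r$ and $r'$ lie in the same part, then $o(\mathcal E_{r,r'})=0$, and (E1) and (E3) give
$$\Db(K_n(B_r))\simeq\Db_G(P_r)\simeq\Db_G(P_{r'})\simeq\Db(K_n(B_{r'})).$$
The total number of parts is at most $C_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}
Choose $k$ such that $2^k\geq N\cdot C_n$. Let $F'$ be a finite Galois extension of $\bbQ$ which contains $F$ and the $4n$-th roots of unity. Choose distinct primes $p_1,\ldots,p_k$ which do not divide $2m$ and are unramified in $F'$. Every quadratic subfield of $\bbQ(\sqrt{p_1},\ldots,\sqrt{p_k})$ is ramified at some $p_j$, so this field is linearly disjoint from $F'$. By Chebotarev's theorem, there are distinct primes $\ell_1,\ldots,\ell_k$, not dividing $2mp_1\cdots p_k$, such that
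\begin{equation}\label{eq:primes}
\ell_i\text{ splits completely in }F',\qquad\Big(\frac{p_j}{\ell_i}\Big)=-1\iff j=i.
\end{equation}

Put $e:=\prod_{i=1}^kp_i\ell_i$, and let $A$ be a very general $(1,e)$-polarized abelian surface. It has Picard number one, and so do the isogenous surfaces $B_r$ of \eqref{eq:Br}. The $2^k$ positive divisors of $p_1\cdots p_k$ are admissible. By Proposition~\ref{prop:pigeonhole}, there are $N$ distinct ones among them, say $r_1,\ldots,r_N$, for which the varieties $K_n(B_{r_i})$ are derived equivalent. We set $A_i:=B_{r_i}$.

Let $r\neq r'$ be two of these divisors. The form $rE$ is integral on $\Lambda_r$. It takes the values $r$ and $e/r$ on the two pairs of basis vectors in \eqref{eq:Br}, so it is a polarization of $B_r$ of self-intersection $2e$. Multiplication by $r$ on $V$ induces an isogeny $B_r\to B_1$ of degree $r^2$, and the identity of $V$ induces an isogeny $B_1\to B_{r'}$ of degree $r'^2$. Their composition has degree $(rr')^2$. Hence Theorem~\ref{thm:main} applies to the pair $B_r,B_{r'}$, with the integers $e$ and $rr'$.

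\medskip

{\bf Item (i)} The varieties are derived equivalent by construction. Their Chow motives are isomorphic as algebra objects by Theorem~\ref{thm:main}(i).

\medskip

{\bf Item (ii)} Suppose that there is a Hodge Frobenius isomorphism between $H^*(K_n(B_r),F)$ and $H^*(K_n(B_{r'}),F)$. By Theorem~\ref{thm:main}(ii), there are $x,y\in F$ and $\zeta\in\mu_{2n}(F)$ such that
\begin{equation}\label{eq:final}
x^2-me\,y^2=\zeta\,rr'.
\end{equation}
Choose $i$ such that $p_i$ divides exactly one of $r$ and $r'$, and put $\ell:=\ell_i$. By \eqref{eq:primes} we can embed $F'$ in $\bbQ_\ell$ and regard \eqref{eq:final} as an equation in $\bbQ_\ell$.

The root of unity $\zeta$ is a square in $F'$, and $rr'$ is a quadratic non-residue modulo $\ell$ by \eqref{eq:primes}. So the right-hand side of \eqref{eq:final} is a unit which is not a square modulo $\ell$. On the other hand, $me$ has $\ell$-adic valuation one. Thus $x^2$, if non-zero, has even valuation, and $me\,y^2$, if non-zero, has odd valuation. Their difference can be a unit only if $x$ is a unit and $me\,y^2\in\ell\bbZ_\ell$, and then it is a square modulo $\ell$. This contradiction proves the first assertion of item (ii). The assertions about motives follow from \S\ref{sub:Frob}. This proves Theorem~\ref{thm:main2}.

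\end{document}
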